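\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm} \theoremstyle{definition}
\usepackage{cite}

\def\F{\mathbb{F}}
\def\rank{\mathsf{rank\,}}
\def\T{{\rm T}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Optimal Rate and Packet Length of Universal Strongly Secure Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurihara, Uyematsu and Matsumoto expressed the universal security and error correction capability of linear coset coding by relative generalized rank weights. This paper extends the criteria for perfect secrecy and strong security to arbitrary stochastic encoders, and determines how well such encoders can perform. Let $n$ packets of length $m$ over $\F_q$ be sent against $t$ errors and rank deficiency $\rho$. For all $q$, $m$ and $n$, the largest message that can be hidden from $\mu$ tapped links has exactly $\max\{m,n\}(\min\{m,n\}-2t-\rho-\mu)$ symbols. For $q\geq3$ and every feasible number $l$ of message packets, the largest $\Omega$ for which universal $\Omega$-strong security is attainable is $\min\{m,n\}-2t-\rho-1$. Hence the known sufficient condition $m\geq l+n$ for full strength is replaced by the necessary and sufficient condition $m\geq n$. For $q=2$, we show that $m\geq\max\{n,l+n-2\}$ suffices, and that $m=n$ does not always suffice, even for nonlinear encoders.
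\end{abstract}

\section{Introduction}\label{sect:intro}
In \textit{secure network coding} \cite{Cai2011}, a source sends $n$ packets, each consisting of $m$ symbols of $\F_q$, through a network whose nodes forward linear combinations of what they receive. A wiretapper reads $\mu$ links and must learn nothing about the message. A sink must recover the message in spite of $t$ erroneous packets and a rank deficiency $\rho$ of its transfer matrix. A scheme is \textit{universal} if it meets these demands over every network code.

Silva and Kschischang \cite{Silva2011} used maximum rank distance (MRD) codes \cite{Delsarte1978,Gabidulin1985} to send $n-2t-\rho-\mu$ message packets universally when $m\geq n$. They proved that this rate is optimal and that it is out of reach for shorter packets. To study arbitrary $m$, Kurihara et al.\ \cite{Kurihara2012,Kurihara2015} introduced the relative generalized rank weight (RGRW) and expressed by it the performance of every $\F_{q^m}$-linear nested coset coding scheme. Mart\'inez-Pe\~nas and Matsumoto \cite{MPM2018} extended this theory to $\F_q$-linear schemes, and found the best $\F_q$-linear schemes on noiseless networks for every $m$. These security analyses rest on dual codes, so they do not decide whether a nonlinear encoder can do better when $m<n$.

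The theory of \cite{Kurihara2012} also covers the \textit{universal $\Omega$-strong security}, under which any $z$ of the $l$ message packets stay hidden from $\Omega-z+1$ links. The full strength $\Omega=n-2t-\rho-1$ has so far required longer packets. For noiseless networks, its existence was shown for $m\geq(l+n)^2/8+\log_q16l$ in \cite{Silva2009}. The explicit scheme of \cite{Kurihara2015} attains it for all $t,\rho$ when $m\geq l+n$, which is the best condition that we know of in the literature. At full rate this is twice the packet length of \cite{Silva2011}.

This paper asks what the best universal performance is when no structure is imposed on the encoder. Put $M=\max\{m,n\}$, $N=\min\{m,n\}$ and $k=N-2t-\rho$. Our results are as follows.
\begin{enumerate}
\item Perfect secrecy and strong security of an arbitrary stochastic encoder are expressed by one parameter, its \textit{dual rank distance} (Theorem~\ref{thm:criteria}). Consequently, both properties survive the transposition of the transmitted matrix.
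\item For all $q,m,n$, the largest message hidden from $\mu$ links has exactly $M(k-\mu)$ symbols (Theorem~\ref{thm:rate}).
\item For $q\geq3$, all $m,n$ and every feasible $l$, the largest strength is exactly $\Omega=k-1$ (Theorem~\ref{thm:strength}). In particular, full strength is attainable if and only if $m\geq n$ (Corollary~\ref{coro:length}).
\item The hypothesis $q\geq3$ cannot be removed. For $q=2$, $m=n=4$ and $l=3$, no encoder has full strength on noiseless networks (Theorem~\ref{thm:binary}). For $\F_{2^n}$-linear schemes with $m=n$, the same failure occurs whenever $l$ exceeds $13$ or the least prime factor of $n$ (Theorem~\ref{thm:binarylinear}).
\end{enumerate}
Two questions are not settled here. One is the largest strength for $q=2$ when $n/2<m<2n-2$ and $l>|m-n|+2$. The other is the least amount of leakage for $m<n$ when the message is too long for perfect secrecy.

We use several ideas from earlier work. The dual rank distance is a relative form of Delsarte's dual distance \cite{Delsarte1978}. Our converse combines transposition with a Singleton-type argument that is known for $m\geq n$ \cite{Silva2011}, and the matching scheme follows \cite{Silva2011,MPM2018}. Obtaining strong security from unsent coordinates of a longer code is due to \cite{Nishiara2009,Kurihara2015}. As that longer code we take a linearized Reed--Solomon code of Mart\'inez-Pe\~nas \cite{MP2018}, in the doubly extended form of \cite{Neri2023}. Linearized Reed--Solomon codes were applied to secure multishot network coding in \cite{MPK2019}, where their blocks correspond to uses of the network. Here one block is sent and the others carry the message. The binary results rely on the classification theorems of \cite{Heinlein2019,Payne1971,Bartoli2020}, the first of which is computer-aided.

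Sect.~\ref{sect:prelim} fixes notation, and Sect.~\ref{sect:model} states the performance criteria for arbitrary encoders. Sect.~\ref{sect:parameters} introduces the dual rank distance and derives the converse. Sect.~\ref{sect:optimal} gives the optimal schemes, and compares them with existing ones in Examples~\ref{ex:short} and~\ref{ex:explicit}. Sect.~\ref{sect:binary} treats binary networks.

\section{Preliminary}\label{sect:prelim}
\subsection{Basic Notations}
Entropy and mutual information are taken to the base $q$. Throughout, $M\triangleq\max\{m,n\}$ and $N\triangleq\min\{m,n\}$. For matrices of equal size over $\F_q$, put $\langle U,x\rangle\triangleq\sum_{i,j}U_{ij}x_{ij}$. Fix a nontrivial additive character $\chi$ of $\F_q$. A probability distribution $P$ on matrices is determined by its Fourier transform
\begin{align*}
\widehat P(U)\triangleq\sum_xP(x)\chi(\langle U,x\rangle).
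\end{align*}

Let $K\triangleq\F_{q^M}$, and define the $k$-dimensional $K$-space of linearized polynomials
\begin{align*}
\cL_k\triangleq\Big\{f(y)=\sum_{j=0}^{k-1}f_jy^{q^j}:f_j\in K\Big\}.
\end{align*}
Each $f$ is an $\F_q$-linear map on the algebraic closure $\overline{\F}_q$. Let $f\neq0$, and let $j_0$ and $j_1$ be the least and greatest $j$ with $f_j\neq0$. Then $f$ is a separable polynomial of degree $q^{j_1-j_0}$ in $y^{q^{j_0}}$, so
\begin{align}
\dim_{\F_q}\{y\in\overline{\F}_q:f(y)=0\}=j_1-j_0.\label{eq:roots}
\end{align}

We also use Rado's theorem \cite{Rado1942}. For a finite list of subspaces $\Phi_j$ of a vector space, there are linearly independent vectors $\varphi_j\in\Phi_j$ if and only if $\dim\sum_{j\in J}\Phi_j\geq|J|$ for every set $J$ of indices.

\subsection{Linear Network Coding}
We work in the coherent model of \cite{Silva2011,Kurihara2012}. The $n$ source packets are the columns of $X\in\F_q^{m\times n}$. A wiretapper on $\mu$ links obtains $XB^\T$ for some $B\in\F_q^{\mu\times n}$. A sink obtains
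\begin{align*}
Y=XA^\T+E,
\end{align*}
where the transfer matrix $A$ over $\F_q$ has $n$ columns and is known to the sink. At most $t$ erroneous packets means $\rank E\leq t$. Rank deficiency at most $\rho$, where $0\leq\rho\leq n$, means $\rank A\geq n-\rho$.

\section{Universal Performance of Arbitrary Encoders}\label{sect:model}
This section restates the criteria of \cite{Kurihara2012} without assuming coset coding.

\subsection{Stochastic Encoders}
\begin{definition}[Encoder]
An \textit{encoder} for a finite message set $\cS$ with $|\cS|\geq2$ is a family $\cP=(P_s)_{s\in\cS}$ of probability distributions on $\F_q^{m\times n}$. The message $S$ is uniform on $\cS$, and $X$ has distribution $P_s$ given $S=s$. The support of $P_s$ is denoted by $\cX_s$.
\end{definition}
Suppose that $\cS=\F_q^{a_1}\times\dots\times\F_q^{a_l}$ with all $a_i\geq1$. For a nonempty $\cZ\subseteq\{1,\dots,l\}$, write $S_\cZ\triangleq(S_i)_{i\in\cZ}$. The conditional distributions of $X$ given $S_\cZ$ form an encoder for $S_\cZ$, denoted by $\cP^\cZ$. We speak of an \textit{encoder for $l$ packets} when $a_1=\dots=a_l=m$, which is the setting of \cite{Kurihara2012}.

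\subsection{Definition of Security and Error Correction}
\begin{definition}[Universal Equivocation]
The \textit{universal equivocation} of $\cP$ is
\begin{align*}
\Theta_\mu\triangleq\min_{B\in\F_q^{\mu\times n}}H(S|XB^\T).
\end{align*}
\end{definition}
Thus $\Theta_\mu=H(S)$ expresses perfect secrecy against $\mu$ links.

\begin{definition}[Universal Strong Security]
For an integer $\Omega\geq0$, an encoder is \textit{universally $\Omega$-strongly secure} if $I(S_\cZ;XB^\T)=0$ whenever $1\leq|\cZ|\leq\Omega+1$ and $B\in\F_q^{(\Omega-|\cZ|+1)\times n}$.
\end{definition}

\begin{definition}[Universal Error Correction]
An encoder is \textit{$(t,\rho)$-correcting} if, for every $A$ with $\rank A\geq n-\rho$, the sets
$\{xA^\T+E:x\in\cX_s,\ \rank E\leq t\}$, $s\in\cS$,
are pairwise disjoint.
\end{definition}
In particular, $(0,0)$-correcting means that $X$ determines $S$.

\section{Parameters of Encoders and Their Properties}\label{sect:parameters}
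This section expresses the above criteria by two parameters, and proves a Singleton-type bound between them.

\subsection{Definition}
\begin{definition}[Rank Distance and Dual Rank Distance]
For an encoder $\cP$, define
\begin{align*}
d(\cP)&\triangleq\min\{\rank(x-x'):x\in\cX_s,\ x'\in\cX_{s'},\ s\neq s'\},\\
d^\perp(\cP)&\triangleq\min\{\rank U:\widehat P_s(U)\neq\widehat P_{s'}(U)\text{ for some }s,s'\},
\end{align*}
where $\min\emptyset=\infty$.
\end{definition}
Since $\widehat P_s(0)=1$, we always have $d^\perp(\cP)\geq1$.

\subsection{Basic Properties, and the Relation to the RGRW}
The third part of the next theorem is known \cite[Theorem 9]{MP2016}, and its proof is included for completeness.

\begin{theorem}\label{thm:criteria}
For every encoder $\cP$, the following hold.
\begin{enumerate}
\item $\Theta_\mu=H(S)$ if and only if $\mu<d^\perp(\cP)$.
\item $\cP$ is universally $\Omega$-strongly secure if and only if
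\begin{align*}
\Omega\leq\min_{\cZ\neq\emptyset}\{d^\perp(\cP^\cZ)+|\cZ|\}-2.
\end{align*}
\item $\cP$ is $(t,\rho)$-correcting if and only if $d(\cP)>2t+\rho$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) The equality $\Theta_\mu=H(S)$ says that, for each $B\in\F_q^{\mu\times n}$, the distribution of $XB^\T$ under $P_s$ does not depend on $s$. For $V\in\F_q^{m\times\mu}$ we have $\langle V,xB^\T\rangle=\langle VB,x\rangle$. Hence the Fourier transform of this distribution at $V$ is $\widehat P_s(VB)$. As $V$ and $B$ vary, $VB$ runs over exactly the matrices of rank at most $\mu$.

2) By 1) applied to $\cP^\cZ$, the requirement for a set $\cZ$ with $|\cZ|\leq\Omega+1$ is $\Omega-|\cZ|+1<d^\perp(\cP^\cZ)$. For larger $\cZ$ this inequality holds trivially.

3) Let $x\in\cX_s$ and $x'\in\cX_{s'}$ with $s\neq s'$. They can produce the same $Y$ if and only if $\rank((x-x')A^\T)\leq2t$. This rank is at least $\max\{\rank(x-x')-\rho,0\}$. Equality holds if the null space of $A$ has dimension $\rho$ and either contains the row space of $x-x'$ or is contained in it. Such an $A$ always exists, and the claim follows.
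\end{IEEEproof}

\begin{example}
In the nested coset coding of \cite{Kurihara2012}, the $P_s$ are uniform on the cosets of $\cC_2$ in $\cC_1$, where $\cC_2\subsetneq\cC_1\subseteq\F_{q^m}^n$ are $\F_{q^m}$-linear. Expand $x\in\F_{q^m}^n$ in a basis over $\F_q$, and let $U$ be the expansion of $u\in\F_{q^m}^n$ in the trace-dual basis. Then $\langle U,x\rangle=\mathrm{Tr}(ux^\T)$, and $\widehat P_s(U)$ depends on $s$ exactly when $u\in\cC_2^\perp\setminus\cC_1^\perp$. By \cite[Lemma 11]{Kurihara2012}, our two parameters are therefore the first RGRWs
\begin{align*}
d(\cP)=M_{R,1}(\cC_1,\cC_2),\quad d^\perp(\cP)=M_{R,1}(\cC_2^\perp,\cC_1^\perp).
\end{align*}
\end{example}

Let $\cP^\T$ be the encoder that sends $X^\T$, that is, $m$ packets of length $n$. A wiretapper now sees combinations of the rows of $X$ instead of its columns. Nevertheless, we have the following.

\begin{corollary}[Transposition]\label{coro:transpose}
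Each of the three properties in Theorem~\ref{thm:criteria} holds for $\cP$ if and only if it holds for $\cP^\T$.
\end{corollary}
\begin{IEEEproof}
Transposition preserves ranks, and $\langle U^\T,x^\T\rangle=\langle U,x\rangle$. Hence it preserves $d$ and $d^\perp$ of $\cP$ and of every $\cP^\cZ$.
\end{IEEEproof}

\begin{proposition}[Singleton-Type Bound]\label{prop:singleton}
Let $e,\mu\geq0$ be integers. If $d(\cP)>e$ and $d^\perp(\cP)>\mu$, then $e+\mu<N$ and
\begin{align*}
\log_q|\cS|\leq M(N-e-\mu).
\end{align*}
\end{proposition}
\begin{IEEEproof}
After transposing if necessary, we have $m=M$ and $n=N$. The supports $\cX_s$ are disjoint, so the $P_s$ are distinct and $\mu<d^\perp(\cP)\leq n$. By Theorem~\ref{thm:criteria}, the first $\mu$ columns of $X$ have the same distribution under every $P_s$. We can therefore choose matrices $x_s\in\cX_s$, $s\in\cS$, that all agree in these columns.

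For $s\neq s'$ we get $e<\rank(x_s-x_{s'})\leq n-\mu$. Moreover, $x_s$ and $x_{s'}$ cannot agree in the next $n-\mu-e$ columns as well, because their difference would then have at most $e$ nonzero columns. Hence $|\cS|\leq q^{m(n-\mu-e)}$.
\end{IEEEproof}

\section{Optimal Universal Security on Wiretap Networks}\label{sect:optimal}
This section shows that Proposition~\ref{prop:singleton} gives the exact limits of the rate and, for $q\geq3$, of the strength. Fix $\F_q$-linearly independent $\alpha_1,\dots,\alpha_N\in K$, and let $\Lambda$ be their $\F_q$-span. Writing elements of $K$ as columns over $\F_q$, define the Gabidulin codeword \cite{Gabidulin1985}
\begin{align*}
G(f)\triangleq[f(\alpha_1),\dots,f(\alpha_N)]\in\F_q^{M\times N}.
\end{align*}
For $1\leq k\leq N$, Eq.~(\ref{eq:roots}) gives
\begin{align}
\rank G(f)>N-k\quad\text{for all }f\in\cL_k\setminus\{0\}.\label{eq:gabidulin}
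\end{align}
The $i$-th column of $G(f)B^\T$ is $f(\sum_jB_{ij}\alpha_j)$. Hence observing $G(f)B^\T$ is equivalent to observing $f$ at $\rank B$ linearly independent points of $\Lambda$, which depend only on $B$.

The next lemma is a form of the fact that doubly extended linearized Reed--Solomon codes have maximum sum-rank distance \cite[Theorem 4]{MP2018}, \cite[Theorem 4.6]{Neri2023}. We give a direct proof. It evaluates $f$ at points outside $K$, chosen so that each value still carries only one element of $K$.

\begin{lemma}\label{lma:functionals}
Let $1\leq k\leq N$ and $r\triangleq(q-1)M-N+2$. There are $K$-linear maps $\ell_1,\dots,\ell_r:\cL_k\to K$ with the following property. For every $\cZ\subseteq\{1,\dots,r\}$ and all $\F_q$-linearly independent $v_1,\dots,v_\mu\in\Lambda$ with $|\cZ|+\mu\leq k$, the map
\begin{align}
f\mapsto\big((\ell_i(f))_{i\in\cZ},f(v_1),\dots,f(v_\mu)\big)\label{eq:onto}
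\end{align}
from $\cL_k$ to $K^{|\cZ|+\mu}$ is surjective.
\end{lemma}
\begin{IEEEproof}
For $\lambda\in\F_q\setminus\{0\}$, let
\begin{align*}
K_\lambda\triangleq\{y\in\overline{\F}_q:y^{q^M}=\lambda y\}.
\end{align*}
Each $K_\lambda$ has dimension $M$ over $\F_q$, and $K_1=K$. These are eigenspaces of the $\F_q$-linear map $y\mapsto y^{q^M}$, so their sum is direct and has dimension $(q-1)M$. Complete $\alpha_1,\dots,\alpha_N$ to a basis of this sum by elements $\gamma_1,\dots,\gamma_{r-2}$, each lying in some $K_\lambda$.

For $f\in\cL_k$ and $\gamma\in K_\lambda$, we have $f(\gamma)^{q^M}=f(\gamma^{q^M})=\lambda f(\gamma)$. Hence $f(\gamma_i)/\gamma_i\in K$, and we may define
\begin{gather*}
\ell_i(f)\triangleq f(\gamma_i)/\gamma_i\quad(1\leq i\leq r-2),\\
\ell_{r-1}(f)\triangleq f_0,\qquad\ell_r(f)\triangleq f_{k-1}.
\end{gather*}

Since $k\leq N$, we can add independent points of $\Lambda$ until $|\cZ|+\mu=k$. It then suffices to show that (\ref{eq:onto}) is injective. Suppose that $f\neq0$ is in its kernel, and put $c=|\cZ\cap\{r-1,r\}|$. By Eq.~(\ref{eq:roots}), the root space of $f$ has dimension at most $k-1-c$. But it contains the $v_j$ and the $\gamma_i$ with $i\in\cZ$, $i\leq r-2$. These are $k-c$ linearly independent elements, a contradiction.
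\end{IEEEproof}

We first determine the largest message that can be kept perfectly secret.

\begin{theorem}[Optimal Rate]\label{thm:rate}
Let $q,m,n$ be arbitrary and $|\cS|\geq2$. A $(t,\rho)$-correcting encoder for $\cS$ with $\Theta_\mu=H(S)$ exists if and only if
\begin{align*}
\log_q|\cS|\leq M(N-2t-\rho-\mu).
\end{align*}
\end{theorem}
\begin{IEEEproof}
Necessity follows from Theorem~\ref{thm:criteria} and Proposition~\ref{prop:singleton}. For sufficiency, Corollary~\ref{coro:transpose} lets us assume $m\geq n$, where the scheme of \cite{Silva2011} applies. Explicitly, put $k=N-2t-\rho>\mu$, and assign to the messages distinct tuples $(f_\mu,\dots,f_{k-1})\in K^{k-\mu}$. Choose $f_0,\dots,f_{\mu-1}$ uniformly and independently, and send $G(f)$. By Eq.~(\ref{eq:gabidulin}), $d(\cP)>2t+\rho$. If $\mu\geq1$, Lemma~\ref{lma:functionals} for $\cL_\mu$ and $\cZ=\emptyset$ shows that the values of $f$ at up to $\mu$ independent points of $\Lambda$ are jointly uniform for each message. Hence $\Theta_\mu=H(S)$.
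\end{IEEEproof}

\begin{example}\label{ex:short}
For $m\geq n$, Theorem~\ref{thm:rate} returns the rate of \cite{Silva2011}. For $t=\rho=0$, it shows that no nonlinear encoder carries a larger perfectly secret message than the linear schemes of \cite{MPM2018}. For $m=4$, $n=10$, $t=0$ and $\rho=\mu=1$, the optimum is $20$ symbols, whereas the bound $m(n-2t-\rho-\mu)$ is $32$.
\end{example}

We next turn to strong security. It is convenient to allow message components of any length up to $M$.

\begin{proposition}\label{prop:construction}
Let $1\leq k\leq N$ and $l\leq(q-1)M-N+2$. Let $1\leq a_i\leq M$ and $\sum_{i=1}^la_i\leq Mk$. Then there is a universally $(k-1)$-strongly secure encoder $\cP$ for $\F_q^{a_1}\times\dots\times\F_q^{a_l}$ with $d(\cP)>N-k$.
\end{proposition}
\begin{IEEEproof}
The hypotheses are symmetric in $m$ and $n$, so by transposition we may assume $m=M$ and $n=N$. For $1\leq i\leq l$, let $\Phi_i$ be the $\F_q$-space of the maps $\varphi\circ\ell_i$, where $\varphi:K\to\F_q$ is $\F_q$-linear. By Lemma~\ref{lma:functionals} with $\mu=0$, every $\cZ\subseteq\{1,\dots,l\}$ satisfies
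\begin{align*}
\dim_{\F_q}\sum_{i\in\cZ}\Phi_i=M\min\{|\cZ|,k\}\geq\sum_{i\in\cZ}a_i.
\end{align*}
Apply Rado's theorem to the list in which $\Phi_i$ occurs $a_i$ times. We obtain $\F_q$-linear maps $\pi_i:K\to\F_q^{a_i}$ such that
\begin{align*}
\pi(f)\triangleq\big(\pi_1(\ell_1(f)),\dots,\pi_l(\ell_l(f))\big)
\end{align*}
maps $\cL_k$ onto $\cS$. Given $S$, the encoder chooses $F$ uniformly from $\pi^{-1}(S)$ and sends $X=G(F)$. Eq.~(\ref{eq:gabidulin}) gives $d(\cP)>N-k$.

Since $S$ is uniform and $\pi$ is linear and surjective, $F$ is uniform on $\cL_k$. Let $1\leq|\cZ|\leq k$ and $B\in\F_q^{(k-|\cZ|)\times n}$. Then $XB^\T$ is a function of $F(v_1),\dots,F(v_\mu)$ for some independent $v_j\in\Lambda$ with $\mu\leq k-|\cZ|$. Also, $S_\cZ$ is a function of $(\ell_i(F))_{i\in\cZ}$. By Lemma~\ref{lma:functionals}, these two tuples are jointly uniform, and hence independent. Thus $I(S_\cZ;XB^\T)=0$.
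\end{IEEEproof}

We can now state the main theorem.

\begin{theorem}[Optimal Strength]\label{thm:strength}
Let $k=N-2t-\rho$. A $(t,\rho)$-correcting encoder for $l$ packets exists if and only if $lm\leq Mk$. For every such $l\geq1$, the following hold.
\begin{enumerate}
\item If such an encoder is universally $\Omega$-strongly secure, then $\Omega\leq k-1$.
\item If $q\geq3$, some such encoder attains $\Omega=k-1$.
\item If $q=2$, the same holds provided that $l\leq|m-n|+2$, or $m\geq2n-2$, or $n\geq2m$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The first assertion is Theorem~\ref{thm:rate} with $\mu=0$.

1) By Theorem~\ref{thm:criteria}, $d(\cP^{\{1\}})\geq d(\cP)>2t+\rho$ and $d^\perp(\cP^{\{1\}})>\Omega$. Proposition~\ref{prop:singleton} gives $2t+\rho+\Omega<N$.

2) Since $k\leq m$, we have $l\leq M$. For $q\geq3$ this is less than $(q-1)M-N+2$. Hence Proposition~\ref{prop:construction} applies with all $a_i=m$. Its encoder is $(t,\rho)$-correcting by Theorem~\ref{thm:criteria}.

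3) For $q=2$, the same argument works when $l\leq M-N+2=|m-n|+2$. This is automatic if $m\geq2n-2$, because then $m\geq n$ and $l\leq n\leq m-n+2$. Finally let $n\geq2m$, so that $l\leq n$. Group the packets into $\lceil l/2\rceil\leq n-m$ components of at most two packets. Each component has length at most $2m\leq M$, so Proposition~\ref{prop:construction} applies to them. Any $z$ packets lie in at most $z$ components, and are therefore hidden from $k-z$ links.
\end{IEEEproof}

\begin{corollary}[Optimal Packet Length]\label{coro:length}
Let $q\geq3$ and $1\leq l\leq n-2t-\rho$. A $(t,\rho)$-correcting and universally $(n-2t-\rho-1)$-strongly secure encoder for $l$ packets exists if and only if $m\geq n$. For $q=2$, the condition $m\geq n$ is necessary, and $m\geq\max\{n,l+n-2\}$ is sufficient.
\end{corollary}
\begin{IEEEproof}
Part 1) of Theorem~\ref{thm:strength} forces $N=n$. Parts 2) and 3) give sufficiency.
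\end{IEEEproof}

\begin{example}\label{ex:explicit}
Let $q\geq3$, $m\geq n$ and $l\leq k=n-2t-\rho$. Here the scheme is explicit. Let $a$ be a primitive element of $K$ and let $\theta^{q-1}=a$. Then $\theta\in K_\lambda$ for $\lambda=a^{(q^m-1)/(q-1)}\neq1$. We may take $\gamma_i=\theta\alpha_i$ for $i\leq l$, and take each $\pi_i$ to be the identification of $K$ with $\F_q^m$. The source picks $f\in\cL_k$ uniformly subject to
\begin{align*}
S_i=\sum_{j=0}^{k-1}f_j\,a^{(q^j-1)/(q-1)}\alpha_i^{q^j-1}\quad(1\leq i\leq l),
\end{align*}
and sends $G(f)$. This is an $\F_{q^m}$-linear nested coset coding scheme whose $\cC_1$ is a Gabidulin code, so the sink can use a standard decoder. By Lemma~\ref{lma:functionals}, for every $B$ of rank $\mu\leq k$,
\begin{align*}
H(S_\cZ|XB^\T)=m\min\{|\cZ|,k-\mu\}.
\end{align*}
The scheme of \cite{Kurihara2015} has the same strength and error correction capability, but needs $m\geq l+n$. For $l=n$, the packet length drops from $2n$ to $n$.
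\end{example}

\section{Limits of Strong Security on Binary Networks}\label{sect:binary}
This section shows that the equivalence in Corollary~\ref{coro:length} is false for $q=2$. We take $m=n$ and $t=\rho=0$, and identify $n\times n$ binary matrices with $\F_2$-linear maps of $K=\F_{2^n}$. An element of $K$ also stands for multiplication by that element, and $\sigma$ is the map $y\mapsto y^2$.

We first treat arbitrary encoders, using the following computer-aided classification. It does not assume linearity.

\begin{lemma}[{\cite{Heinlein2019}; see also \cite{Sheekey2019}}]\label{lma:unique}
Let $n=4$ and $\cG\triangleq K+K\sigma$. Every set of $256$ matrices in $\F_2^{4\times4}$ with pairwise rank distances at least $3$ is a translate of $R\cG R'$ for some invertible $R,R'$.
\end{lemma}
The notion of equivalence in the classification also allows transposition. This gives no further codes, because the adjoint of $\cG$ for the trace form is $K+K\sigma^{-1}=\cG\sigma^{-1}$.

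\begin{theorem}\label{thm:binary}
Let $q=2$ and $m=n=4$. No $(0,0)$-correcting encoder for $3$ packets is universally $3$-strongly secure.
\end{theorem}
\begin{IEEEproof}
Suppose that there is one. Let $\cX$ be the support of $X$, and write $S=g(X)$ and $S_\cZ=g_\cZ(X)$ with maps $g,g_\cZ$ on $\cX$.

First we determine the sizes and distances of the fibers of $g_\cZ$. For a subspace $W\subseteq\F_2^4$ of dimension $|\cZ|$, let $\cM_W$ be the space of the $16^{|\cZ|}$ matrices whose rows lie in $W$. Its cosets are the fibers of $x\mapsto xB^\T$ for a matrix $B$ with $4-|\cZ|$ rows. Hence, for each $x\in\cX$, strong security forces $g_\cZ$ to take all $16^{|\cZ|}$ values on $\cX\cap(x+\cM_W)$. It follows that $x+\cM_W\subseteq\cX$, and that $g_\cZ$ is bijective on this coset. Since matrices of rank one span $\F_2^{4\times4}$, we get $\cX=\F_2^{4\times4}$. Thus every fiber of $g_\cZ$ has $16^{4-|\cZ|}$ elements, whose pairwise rank distances exceed $|\cZ|$.

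Next we show that the fibers of $g$ are the cosets of one subspace. Let $\mathcal{F}$ be a fiber of $g_\cZ$ with $|\cZ|=2$. By Lemma~\ref{lma:unique}, $\mathcal{F}$ is a coset of $L\oplus L'$, where $L=RKR'$ and $L'=RK\sigma R'$. For nonzero $b,c\in K$, the map $b+c\sigma$ vanishes at $b/c$. So the invertible elements of $L\oplus L'$ lie in $L\cup L'$. Consequently, a subset of $\mathcal{F}$ with pairwise invertible differences lies in a single coset of $L$ or of $L'$.

Now $\mathcal{F}$ is the disjoint union of $16$ fibers of $g$, each having $16$ elements with pairwise invertible differences. Each of them is therefore a coset of $L$ or of $L'$. Inside $\mathcal{F}$, every coset of $L$ meets every coset of $L'$, so all $16$ are cosets of the same space. This shows that $g^{-1}(s)$ and $g^{-1}(s')$ are translates of each other when $s$ and $s'$ differ in one component. Changing one component at a time, we see that all fibers of $g$ are cosets of one space of the form $R_0KR_0'$, with $R_0,R_0'$ invertible. After the change of variable $x\mapsto R_0^{-1}x(R_0')^{-1}$, this space is $K$.

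Finally we identify $\mathcal{F}$. One of $L,L'$ now equals $K$. Replacing $R'$ by $\sigma R'$ if it is $L'$, we find that $\mathcal{F}$ is a coset of
\begin{align*}
R(K+K\sigma^\epsilon)R',\quad\text{where }RKR'=K,\ \epsilon\in\{1,-1\}.
\end{align*}
Then $RR'\in K\setminus\{0\}$, and so $RKR^{-1}=K$. Conjugation by $R$ is thus a field automorphism $\sigma^j$ of $K$. The map $R\sigma^{-j}$ commutes with $K$, so $R\in K\sigma^j$ and $R'\in K\sigma^{-j}$. Therefore $\mathcal{F}$ is a coset of $K+K\sigma$ or of $K+K\sigma^{-1}$.

There are three sets $\cZ$ of size two, so for two of them the fibers of $g_\cZ$ through the zero matrix coincide. But these fibers have $256$ elements, and their intersection is a fiber of $g$, which has $16$ elements. This is a contradiction.
\end{IEEEproof}

By Corollary~\ref{coro:length} and Theorem~\ref{thm:binary}, packets of length $m=n$ allow full strength for all $n,t,\rho$ and all feasible $l$ if and only if $q\geq3$.

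For the linear schemes of \cite{Kurihara2012}, the obstruction is not confined to $n=4$. We need two known results.

\begin{lemma}[{\cite{Payne1971,Hou2004}}]\label{lma:payne}
Let $h$ be an $\F_2$-linear permutation of $K$ such that $y\mapsto h(y)/y$ permutes $K\setminus\{0\}$. Then $h=c\sigma^e$ with $c\in K\setminus\{0\}$ and $\gcd(e,n)=1$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.2]{Bartoli2020}}]\label{lma:moore}
Let $0<u<j$, $j\neq2u$ and $n>4j+2$. Then some nontrivial $K$-linear combination of $1,\sigma^u,\sigma^j$ has a kernel of dimension at least $3$ over $\F_2$.
\end{lemma}

\begin{theorem}\label{thm:binarylinear}
Let $q=2$, $m=n$ and $2\leq l\leq n$, and let $p$ be the least prime factor of $n$. If a $K$-linear nested coset coding scheme for $l$ packets is universally $(n-1)$-strongly secure, then
\begin{align*}
l\leq\min\{p,13\}.
\end{align*}
For $l\leq3$, this condition is also sufficient for such a scheme to exist.
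\end{theorem}
\begin{IEEEproof}
If $\cC_1\neq K^n$, some $n-1$ coordinates of $X$ determine $X$, and hence $S_1$. So $X$ must be uniform on $K^n$, and $S_i=Xh_i^\T$ for linearly independent $h_1,\dots,h_l\in K^n$. Now $S_\cZ$ is independent of $XB^\T$ if and only if the $K$-span of $\{h_i:i\in\cZ\}$ meets the $K$-row space of $B$ trivially. A vector lies in the $K$-row space of some binary matrix with $\mu$ rows if and only if its rank is at most $\mu$. Regard $h_i$ as the map $w\mapsto wh_i^\T$ from $\F_2^n$ to $K$. Then $(n-1)$-strong security is equivalent to
\begin{align}
\dim_{\F_2}\ker\sum_{i=1}^lc_ih_i<|\{i:c_i\neq0\}|\label{eq:kernel}
\end{align}
for all nonzero $(c_1,\dots,c_l)\in K^l$.

Assume (\ref{eq:kernel}). Each $h_i$ is bijective, and we identify $\F_2^n$ with $K$ so that $h_1=1$. For $i\geq2$ and $c\neq0$, the equation $h_i(y)=cy$ has at most one nonzero solution. Hence Lemma~\ref{lma:payne} applies. After scaling and reordering, $h_i=\sigma^{e_i}$ with $0=e_1<\dots<e_l<n$. The kernel of $h_i+h_{i'}$ has dimension $\gcd(e_i-e_{i'},n)$, which must be $1$ for $i\neq i'$. So the $e_i$ are distinct modulo $p$, and $l\leq p$.

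Suppose that $l\geq14$. Then $n\geq p\geq17$. Put $e_{i+l}=e_i+n$. Since $\sum_{i=1}^l(e_{i+3}-e_i)=3n$, some $i$ satisfies $j\triangleq e_{i+3}-e_i\leq3n/14$. Then $4j+2\leq6n/7+2<n$. At least one $u\in\{e_{i+1}-e_i,e_{i+2}-e_i\}$ has $2u\neq j$. Take the combination given by Lemma~\ref{lma:moore} and compose it on the right with $\sigma^{e_i}$. The result is a nontrivial combination of three of $h_1,\dots,h_l$ whose kernel has dimension at least $3$. This contradicts (\ref{eq:kernel}).

For sufficiency, take $(h_1,h_2)=(1,\sigma)$ if $l=2$, and take $(h_1,h_2,h_3)=(1,\sigma,\sigma^2)$ if $l=3$ and $n$ is odd (compare the triple extensions in \cite{MP2023}). Eq.~(\ref{eq:roots}) gives (\ref{eq:kernel}) in every case except $b+c\sigma^2$ with $b,c\neq0$. The nonzero roots of this map satisfy $y^3=b/c$. There is only one in $K$, because $\gcd(3,2^n-1)=1$ for odd $n$.
\end{IEEEproof}

\begin{example}
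Let $q=2$, $l=3\leq n$ and $t=\rho=0$. By Corollary~\ref{coro:length} and Theorem~\ref{thm:binarylinear}, the least packet length of an $\F_{2^m}$-linear scheme with $\Omega=n-1$ is $n$ for odd $n$ and $n+1$ for even $n$. Here we use that the encoder of Proposition~\ref{prop:construction} can be taken $K$-linear when $m\geq n$ and all $a_i=m$. For $n=4$, Theorem~\ref{thm:binary} shows that $m=5$ is the least length among all encoders. The scheme of \cite{Kurihara2015} uses $m\geq n+3$.
\end{example}

\end{document}
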